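# Prewhitened autocorrelation robust tests break down for every design, but unbiased tests exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preinerstorfer proved that F-type tests based on prewhitened covariance estimators have extreme size distortions or zero infimal power for *generic* designs. He repaired them with artificial regressors when the errors are close to AR(1), and asked whether the repair extends further. We prove that under general stationary Gaussian errors the breakdown occurs for *every* design, at all but at most one critical value. Hence artificial regressors cannot repair these tests. We also find the exact breakdown thresholds under AR(1) errors, and a necessary and sufficient condition for size control under any covariance model. Finally, for generic designs we construct a different test that is exactly similar, strictly unbiased and uniformly consistent over all stationary Gaussian errors.

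## 1. Setting and known results

Let $Y=X\beta+U$, where $X$ is a fixed $n\times k$ matrix of rank $k<n$ and $U\sim\mathcal N(0,\sigma^2\Sigma)$. Here $\sigma>0$, and $\Sigma$ ranges over a set $\mathfrak C$ of positive definite matrices. We test $R\beta=r$, where $R$ is $q\times k$ of rank $q$. Put $\delta=R\beta-r$, and let $\mu_0$ be a mean vector satisfying the null.

Two covariance models are of particular interest:

- $\mathfrak A$ consists of the AR(1) correlation matrices $\Lambda(\rho)=(\rho^{|i-j|})$, $|\rho|<1$.
- $\mathfrak T$ consists of all positive definite Toeplitz correlation matrices. These are the AR($n-1$) correlation matrices [PP18, Remark 3.1]. Thus $\mathfrak T$ is the nonparametric model that motivates the tests [P, Remark 2.1].

Write $e_+=(1,\dots,1)'$ and $e_-=(-1,1,\dots,(-1)^n)'$.

### The tests

Let $\hat\beta$ and $\hat u$ be the least squares estimator and residuals. Fit a VAR($p$) by least squares to the columns of $X'\operatorname{diag}(\hat u)$. This gives coefficient matrices $\hat A_l$ and a $k\times N$ residual matrix $\hat Z$, where $N=n-p$. The tests of [P] reject when $T\ge C$, where $0<C<\infty$ and

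$$T=(R\hat\beta-r)'\hat\Omega^{-1}(R\hat\beta-r),\qquad \hat\Omega=B\,W(M)\,B',\qquad M=H^\gamma .$$

Here

$$B=\sqrt{n/N}\,R(X'X)^{-1}\Big(I-\sum_l\hat A_l\Big)^{-1}\hat Z,\qquad W(L)=\big(\kappa((i-j)/L)\big)_{i,j\le N},\qquad W(0)=I.$$

In the bandwidth $M$, the exponent $\gamma$ is positive and $H\ge0$ is a rational function of the data. This covers the rules of Andrews and Monahan [AM] and Newey and West [NW], as well as deterministic bandwidths.

As in [P], the kernel $\kappa$ is even and continuous, $\kappa(0)=1$, and $\kappa(x)\to0$ as $x\to\infty$. The matrices $(\kappa((i-j)/L))$ are positive definite in every dimension and for every $L>0$. In particular, $W$ is continuous and positive definite on $[0,\infty)$.

We add one standing assumption.

**(R)** Either $M$ is deterministic, or $\gamma$ is rational with odd denominator and $\kappa(x)=\sum_{l\ge0}a_l|x|^l$ near $0$.

The Bartlett, Parzen and quadratic spectral kernels, with their prescribed exponents $1/3$, $1/5$ and $1/5$, satisfy (R).

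Set $T=0$ on the set $N^*$ where $\hat\Omega$ is undefined or singular. By [P, Lemma 3.10], $N^*$ is either $\mathbb R^n$ or an algebraic null set. We exclude the first case, in which the test never rejects. The construction then has two properties.

**(P1)** There is a nonzero polynomial $g$ such that, on $\{g\ne0\}$, $\hat\Omega$ is positive definite and $gB$ and $gH$ are polynomials.

**(P2)** For $a\neq0$, the map $y\mapsto ay+Xv$ preserves $N^*$, and $\hat\Omega(ay+Xv)=a^2\hat\Omega(y)$.

Put $b(u)=R\hat\beta(u)$ and $S(u)=T(\mu_0+u)=b(u)'\hat\Omega(u)^{-1}b(u)$. The function $S$ is scale invariant. Define

$$\operatorname{rej}(C,\Sigma)=\Pr(S(U)\ge C),\qquad \operatorname{size}(C)=\sup_{\Sigma\in\mathfrak C}\operatorname{rej}(C,\Sigma).$$

Let $\operatorname{pow}(C)$ be the infimum of the power over all alternatives.

### The best previous results

**Breakdown.** Building on [PP16], Theorem 4.2 of [P] treats $\mathfrak C\supseteq\mathfrak A$ and $e\in\{e_+,e_-\}$.

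- If $e\notin N^*$, the size is one for $C<S(e)$ and the infimal power is zero for $C>S(e)$. At $C=S(e)$ the size is at least $1/2$, provided $S$ is differentiable at $e$.
- If $e\in\operatorname{span}X$ and $b(e)\neq0$, the size is one for every $C$.

These conditions hold for generic designs [P, Proposition 4.5].

**Repair.** Theorem 5.4 and Proposition 5.5 of [P] add $e_\pm$ as artificial regressors. Generically this gives size control and positive infimal power, provided nearly singular elements of $\mathfrak C$ are asymptotically AR(1). That assumption excludes even the AR(2) model. Whether the adjustment extends further is left open in [P, Section 6].

**Later work.** Pötscher and Preinerstorfer [PP18] show that size can be controlled if no "higher-order concentration space" of $\mathfrak C$ lies in $N^*$. In [PP19] they show that this condition is also necessary when $\hat\Omega$ is everywhere defined and nonnegative definite and $N^*=\operatorname{span}X$. They give a further negative result for $q=1$ that allows $\hat\Omega$ to be undefined in places, and conditions under which size-controlled tests have low power. For heteroskedastic errors and $q=1$, a necessary and sufficient condition is given in [PP26].

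For prewhitened statistics $N^*$ is typically larger than $\operatorname{span}X$. The results above do not in general determine what happens when the errors concentrate near $N^*$.

## 2. New results

**Theorem 1 (breakdown for every design).** There is a sequence $\Sigma_m\in\mathfrak T$, depending only on $n$, with the following property. For every design, hypothesis and statistic as above, $T$ converges in probability under the null, along $\Sigma_m$, to a constant $C^*\in[0,\infty]$. If $\mathfrak C\supseteq\mathfrak T$, then:

(a) For $C<C^*$, $\operatorname{size}(C)=1$.

(b) For $C>C^*$, $\operatorname{pow}(C)=0$. In fact, at every alternative $\beta$ the infimum of the power over $(\sigma,\Sigma)$ is zero.

(c) Let $C=C^*$. If $M$ is deterministic, then $\operatorname{size}(C)\ge1/2$ or the conclusion of (b) holds. If $\kappa$ has compact support and finitely many polynomial pieces, then $\operatorname{size}(C)\ge1/4$ or the conclusion of (b) holds.

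The theorem applies in particular to any augmented design $(X,X^\circ)$ with restriction matrix $(R,0)$. So for the model $\mathfrak T$, the question left open in [P] has a negative answer. For example, *whatever artificial regressors are used, every Bartlett or Parzen test of size below $1/4$ has infimal power zero.*

Under AR(1) errors some designs do escape the breakdown. The next theorem identifies them.

**Theorem 2 (exact AR(1) thresholds).** For every design, the limits

$$S_\pm(z)=\lim_{|s|\to\infty}S(z+se_\pm)\in[0,\infty]$$

exist for almost every $z\in\mathbb R^n$. Put

$$\underline C=\max_\pm\operatorname{ess\,inf}S_\pm,\qquad \overline C=\min_\pm\operatorname{ess\,sup}S_\pm .$$

(a) If $\mathfrak C\supseteq\mathfrak A$, then $\operatorname{size}(C)=1$ for $C<\underline C$, and $\operatorname{pow}(C)=0$ for $C>\overline C$.

(b) If $\mathfrak C=\mathfrak A$, then $\operatorname{size}(C)<1$ for $C>\underline C$, and $\operatorname{pow}(C)>0$ for $C<\overline C$.

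If $e_\pm\notin N^*$, then $S_\pm\equiv S(e_\pm)$ by continuity. If $e_\pm\in\operatorname{span}X$, then $S_\pm=\infty$ a.e. when $b(e_\pm)\ne0$, and $S_\pm=S$ otherwise. These cases do not need (R). So (a) contains the size-one and zero-power conclusions of [P, Theorem 4.2].

For the next result, fix $g$ as in (P1) and put $\bar B=gB$. For $L\ge 0$ define the polynomials

$$P_L=g^2\,b'\operatorname{adj}\big(\bar BW(L)\bar B'\big)\,b,\qquad Q_L=\det\big(\bar BW(L)\bar B'\big).$$

Then $S_L=P_L/Q_L$ is the statistic with its bandwidth frozen at $L$. With expectations taken under $\mathcal N(0,\Sigma)$, set

$$L(\Sigma)=\Big(\frac{E\,g^2H}{E\,g^2}\Big)^\gamma,\qquad \tau(\Sigma)=\frac{E\,P_{L(\Sigma)}}{E\,Q_{L(\Sigma)}}.$$

These quantities involve only Gaussian moments of polynomials.

**Theorem 3 (zero–one law for size control).** For every design there are constants $K,c>0$ such that, for all positive definite $\Sigma$ and all $s>0$,

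$$\Pr\big(S(U)\ge s\,\tau(\Sigma)\big)+\Pr\big(S(U)\le\tau(\Sigma)/s\big)\le Ks^{-c}.\tag{1}$$

Let $\mathfrak C$ be any covariance model and put $\tau^*=\sup_{\mathfrak C}\tau$.

(a) If $\tau^*=\infty$, the size is one for every $C$.

(b) If $\tau^*<\infty$, then $\operatorname{size}(C)\le K(\tau^*/C)^c$.

(c) The infimal power is zero for every $C$ if and only if $\inf_{\mathfrak C}\tau=0$.

Thus if one critical value gives size below one, size can be controlled at every level. For $\mathfrak C=\mathfrak A$, this happens exactly when $\underline C<\infty$.

**Example.** Take the single regressor $\lambda^t$ with $0<\lambda<1$, and let $p=2$ and $n\ge6$. As in the location model, $(\lambda^t\hat u_t)$ ranges over all vectors summing to zero. Hence $N^*\ne\mathbb R^n$ by [P, Lemma 3.11].

At $y=e_\pm$ we have $\lambda^t\hat u_t=(\pm\lambda)^t-\hat\beta\lambda^{2t}$ with $\hat\beta\neq0$. An AR(2) fits this exactly, so $e_\pm\in N^*\setminus\operatorname{span}X$, and no part of [P, Theorem 4.2] applies.

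At $e_+$ the fit is unique and $1-\hat A_1-\hat A_2=(1-\lambda)(1-\lambda^2)\neq0$. Therefore $B(u)\to0$ as $u\to e_+$. Since $W\le NI$ and $b(e_+)\ne0$, we get $S_+=\infty$ a.e. So the size over $\mathfrak A$ is one for every $C$. Without prewhitening, and with a fixed bandwidth, size can be controlled over all of $\mathfrak T$ [PP18, Theorem 3.2].

### A test that works

The breakdown in Theorem 1 can be avoided by changing the test. For $j=1,2,3$, let $X_{(j)}$ and $y_{(j)}$ consist of rows $j,\dots,j+n-3$ of $X$ and $y$. Let $\tilde e_\pm$ consist of the first $n-2$ entries of $e_\pm$.

**(F)** There is a $q\times(n-2)$ matrix $F$ with
$$F\,(X_{(1)},X_{(2)},X_{(3)},\tilde e_+,\tilde e_-)=(R,0,-R,0,0).$$

**Theorem 4 (an unbiased test for all stationary Gaussian errors).** Let $\mathfrak C=\mathfrak T$ and $0<\alpha<1$. Under (F), the randomized test $\varphi$ defined in (3) below satisfies (a) and (b), and (c) holds.

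(a) $E\varphi=\alpha$ at every null parameter, and $E\varphi>\alpha$ at every alternative.

(b) $E\varphi\to1$ as $\|\delta\|/\sigma\to\infty$, uniformly in $\Sigma$. Also $E\varphi\to1$ as $\Sigma\to e_\pm e_\pm'$, uniformly for $\|\delta\|/\sigma$ bounded away from zero.

(c) If $n\ge2k+2$, then for each $\eta\in(0,\alpha)$ there is a *nonrandomized* test of size at most $\alpha$ that satisfies (b) and rejects with probability at least $\alpha-\eta$ at every parameter.

Moreover:

(d) If $n\ge3k+4$, then (F) holds for almost every $X$. If $n\ge3k+1$ and the first column of $R$ is zero, then (F) holds for $X=(e_+,\tilde X)$ for almost every $\tilde X$.

For stationary errors this improves the repair in [P] in three ways. It removes the AR(1) restriction. It raises the infimal power from an unspecified positive number to the largest possible value $\alpha$. It also needs fewer observations, since [P, Proposition 5.5] requires at least $4k+12$ and $4k+8$, respectively.

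As in [P], hypotheses involving the intercept must be excluded. In that case the null law $\mathcal N(\mu_0,I+s^2e_+e_+')$ is a mixture of the alternatives $\mathcal N(\mu_0+s\xi e_+,I)$, with $\xi$ standard normal. Letting $s\to\infty$ shows that any test satisfying (b) has size one.

Randomization in (a) cannot be replaced by a rejection region defined by polynomial inequalities.

**Proposition 5.** If a semialgebraic rejection region has constant null rejection probability $\alpha$ for $\mathfrak C=\mathfrak T$, then $2^n\alpha$ is an integer. In particular, $\alpha\neq0.05$.

**Limitations.** For the quadratic spectral kernel with data-dependent bandwidth, Theorem 1 leaves the single value $C=C^*$ undecided. Theorem 2 does not decide its threshold values. Like [P], we do not treat the eigenvalue-adjusted VAR estimator. We make no efficiency claim for the test in Theorem 4.

## 3. Proofs of Theorem 1 and Proposition 5

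We follow [PP16] in letting the error distribution degenerate. The new step is to degenerate it on $n$ separated scales, so that every polynomial in the data is dominated by a single monomial.

**Lemma 1.** The function $\operatorname{rej}(C,\cdot)$ is continuous, with values in $(0,1)$. For each alternative $\beta$,

$$\tfrac12\inf_\Sigma\operatorname{rej}(C,\Sigma)\le\inf_{\sigma,\Sigma}\Pr\big(T(X\beta+U)\ge C\big)\le\inf_\Sigma\operatorname{rej}(C,\Sigma).$$

*Proof.* Nondegenerate Gaussian laws depend continuously on their parameters in total variation. This gives the continuity. It also gives the upper bound, on letting $\sigma\to\infty$ in
$$T(X\beta+\sigma u)=S\big(u+(X\beta-\mu_0)/\sigma\big).$$

By (P2) and the parallelogram identity, $T(X\beta+u)+T(X\beta-u)\ge2S(u)$. Since $U$ and $-U$ have the same law, the lower bound follows.

For $u\notin N^*$, the quadratic function $v\mapsto S(u+Xv)$ has range $[0,\infty)$. By Fubini's theorem, both $\{S<C\}$ and $\{S>C\}$ have positive Lebesgue measure. ∎

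### A field of random sequences

For $a\in\mathbb Z^l$, write $a\succ0$ if its first nonzero entry is positive, and put $x^a=\prod_j x_j^{a_j}$. Call a sequence of random vectors $x=x^{(m)}\in\mathbb R^l$, with almost surely nonzero coordinates, *hierarchical* if $x^a\to0$ in probability whenever $a\succ0$.

Fix such a sequence. Let $d$ be the odd denominator of $\gamma$, or $d=1$ if $M$ is deterministic. Let $s_j=x_j^{1/d}$ be the real root. We identify two random sequences if they agree with probability tending to one.

Let $\mathcal K$ be the set of sequences

$$f=s^a\,\Phi(s^{a_1},\dots,s^{a_i}),\tag{2}$$

where $a\in\mathbb Z^l$, $a_1,\dots,a_i\succ0$, and $\Phi$ is real analytic near the origin. The next lemma is a standard monomialization argument from valuation theory.

**Lemma 2.** $\mathcal K$ is a field. Each nonzero $f\in\mathcal K$ has a representation (2) with $\Phi(0)\ne0$, so that $f=\Phi(0)s^a(1+o_P(1))$.

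*Proof.* $\mathcal K$ is clearly closed under products. It is closed under sums, as one sees by factoring out the monomial with the lexicographically smaller exponent.

Given (2), choose an integer $J$ larger than the absolute value of every entry of $a_1,\dots,a_i$. With $\mathbf e_j$ the standard basis of $\mathbb Z^l$, put $v_j=\mathbf e_j-J\mathbf e_{j+1}$ for $j<l$, and $v_l=\mathbf e_l$. The coordinates of a vector $h$ in this new basis satisfy $c_1=h_1$ and $c_{j+1}=h_{j+1}+Jc_j$. Hence each of $a_1,\dots,a_i$ is a nonzero combination of the $v_j$ with nonnegative integer coefficients. Therefore
$$f=s^aG(w),\qquad w_j=s^{v_j},$$
for a convergent power series $G$. Since $f\ne0$, we have $G\neq0$.

By Dickson's lemma, the exponents occurring in $G$ have finitely many coordinatewise minimal elements $\nu_1,\dots,\nu_\ell$. Grouping terms gives $G(w)=\sum_j w^{\nu_j}G_j(w)$, where the $G_j$ converge and $G_j(0)\neq0$.

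Write $w^{\nu_j}=s^{h_j}$. The $h_j$ are distinct, and we may assume $h_1$ is lexicographically smallest. Then

$$f=s^{a+h_1}\Big(G_1(w)+\sum_{j>1}s^{h_j-h_1}G_j(w)\Big).$$

This has the required form. Replacing $\Phi$ by $1/\Phi$ and inverting the monomial shows that $1/f\in\mathcal K$. ∎

We record four consequences.

1. A nonnegative $f\in\mathcal K$ converges in probability to a constant in $[0,\infty]$.
2. If $f\in\mathcal K$ tends to zero and $G$ is analytic at zero, then $G(f)\in\mathcal K$. Indeed, either $f=0$ or its leading exponent satisfies $a\succ0$.
3. Rational functions of $x$, and their real $d$-th roots, lie in $\mathcal K$. Indeed, factoring out the leading monomial writes a nonzero polynomial as $x^a\Phi$ with $\Phi(0)\neq0$, and its root is $s^a\Phi^{1/d}$.
4. For nonzero $f\in\mathcal K$, with probability tending to one, $\operatorname{sgn}f=\pm\prod_{j\in I}\operatorname{sgn}x_j$. The sign $\pm$ and the possibly empty set $I$ are fixed.

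**Lemma 3.** Suppose the coordinates of $u=u^{(m)}$ are fixed rational functions of a hierarchical sequence, and $\Pr(g(u)\ne0)\to1$. Then $S(u)$ converges in probability to a constant in $[0,\infty]$.

*Proof.* By consequence 3, $M(u)$ and the entries of $b(u)$ and $B(u)$ belong to $\mathcal K$. So $M(u)$ converges in probability to some $M_*\in[0,\infty]$.

If $M_*<\infty$, then $W(M(u))\to W(M_*)$, which is positive definite. Thus there are $\varepsilon_m=o_P(1)$ with
$$(1-\varepsilon_m)W(M_*)\le W(M(u))\le(1+\varepsilon_m)W(M_*).$$
It follows that $S(u)=(1+o_P(1))S_{M_*}(u)$. Since $S_{M_*}$ is rational, $S_{M_*}(u)\in\mathcal K$.

If $M_*=\infty$, then (R) and consequence 2, applied to $1/M(u)$, show that the entries of $W(M(u))$ lie in $\mathcal K$. The determinant of $\hat\Omega(u)$ is then a nonzero element of $\mathcal K$. Cramer's rule gives $S(u)\in\mathcal K$.

In both cases consequence 1 finishes the proof. ∎

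### A hierarchical stationary process

**Lemma 4.** There are $\sigma_m>0$ and $\Sigma_m\in\mathfrak T$ such that $U\sim\mathcal N(0,\sigma_m^2\Sigma_m)$ is a fixed polynomial function of a hierarchical sequence $(x_0,\dots,x_{n-1})$. The vector of signs of the $x_j$ is asymptotically uniform on $\{\pm1\}^n$.

*Proof.* For $m\ge2$ and $0\le j<n$, put

$$\eta_j=\exp(-m^{n-j}),\qquad \epsilon_j=\eta_0\cdots\eta_j,\qquad \lambda_j=\sqrt{\eta_j}.$$

Choose $\omega_j\in(0,\pi)$ with $2\sin(\omega_j/2)=\lambda_j$. With independent standard normal variables $\xi_i,\zeta_i$, define

$$U_t=\sum_{i=0}^{n-1}\epsilon_i\lambda_i^{-i}\big(\xi_i\cos\omega_it+\zeta_i\sin\omega_it\big).$$

This process is stationary and its spectral measure has $2n$ atoms. So the covariance matrix of $(U_1,\dots,U_n)$ is Toeplitz and positive definite.

Let $c_j=\Delta^jU_1$ be the $j$-th forward difference. The $i$-th summand contributes to $c_j/\epsilon_j$ a centered normal variable with standard deviation

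$$\frac{\epsilon_i\lambda_i^{j-i}}{\epsilon_j}=\begin{cases}\prod_{l=i+1}^{j}(\lambda_i/\eta_l)\to0,&i<j,\\[2pt] 1,&i=j,\\[2pt] \prod_{l=j+1}^{i}(\eta_l/\lambda_i)\to0,&i>j.\end{cases}$$

The summands are independent, so $(c_j/\epsilon_j)_{j<n}$ converges in law to $\mathcal N(0,I_n)$.

Set $x_0=c_0$ and $x_j=c_j/c_{j-1}$ for $j\ge1$. Their signs are asymptotically uniform. Also $\log|x_j|=-m^{n-j}+O_P(1)$, so $x$ is hierarchical. Finally, Newton's formula gives
$$U_t=\sum_{j=0}^{n-1}\binom{t-1}{j}x_0\cdots x_j,\qquad 1\le t\le n.\qquad∎$$

*Proof of Theorem 1.* Lemmas 3 and 4 show that $S(U)$ converges in probability to a constant $C^*$. This gives (a), and with Lemma 1 it gives (b).

For (c), first let $M$ be deterministic. Then $S(U)-C\in\mathcal K$. By consequence 4, $\operatorname{rej}(C,\Sigma_m)$ tends to $0$, $1/2$ or $1$.

Now let $\kappa$ be piecewise polynomial with compact support. Then $[0,\infty)$ splits into finitely many intervals such that $W(L)=I$ on the first, and $W(L)$ is polynomial in $1/L$ on each of the others.

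If $M_*$ is not a common endpoint of two intervals, then again $S(U)\in\mathcal K$, and we argue as before. Otherwise both adjacent polynomial formulas, evaluated at $M(U)$, converge to the positive definite matrix $W(M_*)$. They therefore define $f_1,f_2\in\mathcal K$ such that, with probability tending to one,

$$S(U)\ge C\iff \big(M\ge M_*,\ f_1\ge C\big)\ \text{ or }\ \big(M<M_*,\ f_2\ge C\big).$$

By consequence 4, each of these two disjoint events is asymptotically described by at most two parity conditions on the signs of $x$. Each therefore has limiting probability in $\{0,1/4,1/2,1\}$. So $\lim_m\operatorname{rej}(C,\Sigma_m)$ is zero or at least $1/4$.

Whenever the limit is zero, Lemma 1 gives the conclusion of (b). ∎

*Proof of Proposition 5.* Membership of $\mu_0+U$ in the region is determined by the signs of finitely many polynomials. Take $U$ from Lemma 4. By consequence 4, membership is a fixed function of the signs of $x$, with probability tending to one. The limiting rejection probability is therefore a multiple of $2^{-n}$. ∎

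## 4. Proof of Theorem 2

For almost every $z$, the polynomial $s\mapsto g(z+se_\pm)$ is nonzero. Fix such a $z$. For any real sequence with $|s_m|\to\infty$, the deterministic sequence $1/s_m$ is hierarchical. By Lemma 3, $S(z+s_me_\pm)$ converges in $[0,\infty]$. Interlacing two sequences shows that the limit does not depend on the sequence. So $S_\pm(z)$ exists, and it is unchanged when a multiple of $e_\pm$ is added to $z$.

Realize the AR(1) process as $U_1=\xi$ and $U_t=\rho U_{t-1}+\eta\varepsilon_t$. Here $\eta=\sqrt{1-\rho^2}$, and $\xi,\varepsilon_2,\dots,\varepsilon_n$ are independent standard normal variables. Put $Z^\rho=(U-\xi e_+)/\eta$, so that

$$Z^\rho_t=\frac{\rho^{t-1}-1}{\eta}\,\xi+\sum_{j=2}^t\rho^{t-j}\varepsilon_j .$$

Let $Z^+_t=\sum_{j=2}^t\varepsilon_j$. As $\rho\to1$, the covariance matrix of $(\xi,Z_2^\rho,\dots,Z_n^\rho)$ converges to that of $(\xi,Z^+_2,\dots,Z^+_n)$, which is nonsingular. The laws therefore converge in total variation.

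We have $S(U)=S(Z^\rho+(\xi/\eta)e_+)$, while $S(Z^++(\xi/\eta)e_+)\to S_+(Z^+)$ almost surely. Hence $S(U)$ converges in law on $[0,\infty]$ to $S_+(Z^+)$. Multiplying coordinate $t$ by $(-1)^t$ shows likewise that $S(U)$ converges in law to $S_-(Z^-)$ as $\rho\to-1$, where $Z^-_t=(-1)^tZ_t^+$.

The law of $Z^\pm$ is equivalent to Lebesgue measure on $\{z_1=0\}$, a complement of $\operatorname{span}e_\pm$. So $S_\pm(Z^\pm)$ has the same essential infimum and supremum as $S_\pm$. The portmanteau theorem gives

$$\Pr\big(S_\pm(Z^\pm)>C\big)\le\liminf_{\rho\to\pm1}\operatorname{rej}(C,\Lambda(\rho))\le\limsup_{\rho\to\pm1}\operatorname{rej}(C,\Lambda(\rho))\le\Pr\big(S_\pm(Z^\pm)\ge C\big).$$

Together with Lemma 1, this proves (a).

If $C>\underline C$, both upper bounds are below one. If $C<\overline C$, both lower bounds are positive. On compact subsets of $(-1,1)$, Lemma 1 shows that $\operatorname{rej}(C,\Lambda(\rho))$ is bounded away from zero and one. The lower bound in Lemma 1 now completes the proof of (b). ∎

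## 5. Proof of Theorem 3

We first show that changing the bandwidth by a bounded factor changes $W$ by a bounded factor. The proof computes the "flat limit" of the kernel matrix; see [BU] for a general study of such limits.

**Lemma 5.** Suppose $\kappa(x)=\sum_l a_l|x|^l$ near zero. There is $K_0\ge1$ such that $W(L')\le K_0a^{2N}W(L)$ whenever $L,L'>0$ and $1/a\le L'/L\le a$.

*Proof.* By continuity, $\kappa$ is a positive definite function on $\mathbb R$. Bochner's theorem gives $\kappa(x)=\int e^{\mathrm i\lambda x}\nu(d\lambda)$. The support of $\nu$ is infinite, since otherwise the kernel matrices would have bounded rank.

Let $2\ell+1$ be the first odd index with $a_{2\ell+1}\ne0$, and put $\ell=\infty$ if there is none. For every integer $j\le\ell$, the kernel is $2j$ times differentiable at zero. So $\nu$ has a finite moment of order $2j$.

For $0\le j<N$, let $z_j\in\mathbb R^N$ be the coefficient vector of the polynomial $(\zeta-1)^j$. These vectors form a basis, and $z_j$ annihilates polynomial sequences of degree below $j$. Put $d_j=\min(j,\ell+\frac12)$. For small $h>0$,

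$$\Gamma_{ij}(h):=z_i'W(1/h)z_j=\int(e^{\mathrm i\lambda h}-1)^i\,\overline{(e^{\mathrm i\lambda h}-1)^j}\,\nu(d\lambda)=\sum_la_lh^l\sum_{s,t}z_{is}z_{jt}|s-t|^l .$$

In the last sum, the terms with even $l<i+j$ vanish. We claim that the matrix $(h^{-d_i-d_j}\Gamma_{ij}(h))$ has a positive definite limit as $h\to0$.

*The block $i,j\le\ell$.* By dominated convergence, the limit is the Gram matrix of the functions $(\mathrm i\lambda)^j$ in $L^2(\nu)$. This is positive definite.

*The block $i\le\ell<j$.* Here $\Gamma_{ij}(h)=O(h^{\min(i+j,\,2\ell+1)})=O(h^{i+\ell+1})$. So the limit is zero.

*The block $i,j>\ell$.* On the span of these $z_j$, the limiting quadratic form is

$$a_{2\ell+1}\sum_{s,t}v_sv_t|s-t|^{2\ell+1}=a_{2\ell+1}c_\ell\int_0^\infty\Big|\sum_sv_se^{\mathrm i\lambda s}\Big|^2\lambda^{-2\ell-2}\,d\lambda,\qquad c_\ell\ne0.$$

To verify this identity, subtract from $\cos\lambda x$ its Taylor polynomial of degree $2\ell$ and integrate against $\lambda^{-2\ell-2}d\lambda$. The remainder has constant sign, so by scaling the integral is a nonzero multiple of $|x|^{2\ell+1}$. Now put $x=s-t$ and sum against $v_sv_t$, which removes the Taylor terms. The form is therefore definite. As a limit of positive definite forms, it is positive definite.

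This proves the claim. Now put $h(L)=\min(1,1/L)$. The matrix $(h(L)^{-d_i-d_j}z_i'W(L)z_j)$ extends to a continuous, positive definite function of $L\in[0,\infty]$. By compactness, $(z_i'W(L)z_j)$ lies between two fixed positive multiples of $\operatorname{diag}(h(L)^{2d_j})$. Since $h(L')\le a\,h(L)$ and $d_j\le N$, the lemma follows. ∎

We use the Carbery–Wright inequality [CW, Theorem 8] in the following form. There is an absolute constant $c_0$ such that

$$\Pr\big(|P(U)|\le\varepsilon\,E|P(U)|\big)\le c_0D\,\varepsilon^{1/D}$$

for every $\varepsilon>0$, every nondegenerate Gaussian vector $U$, and every nonzero polynomial $P$ of degree at most $D$, where $D\ge1$.

Combine this with Markov's inequality. If $P,Q$ are nonzero, nonnegative polynomials of degree at most $D$, then for $a\ge1$,

$$\Pr\Big(\frac{P(U)/Q(U)}{EP/EQ}\notin[a^{-2},a^2]\Big)\le(2+2c_0D)\,a^{-1/D}.$$

Fix $\Sigma$ and put $L=L(\Sigma)$. The polynomials $P_L,Q_L$ are nonzero and nonnegative, and their degrees are bounded independently of $L$. Apply the last bound to this pair. If $H$ is not constant, apply it also to the pair $(g^2H,g^2)$.

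It follows that, outside an event of probability at most $K_1a^{-1/D}$, with $K_1$ and $D$ independent of $\Sigma$,
$$a^{-2}\le S_L(U)/\tau(\Sigma)\le a^2,$$
and either $M\equiv L$ or $a^{-2\gamma}\le M(U)/L\le a^{2\gamma}$.

In the first case $S=S_L$. In the second, Lemma 5 shows that $S(U)$ and $S_L(U)$ differ by a factor of at most $K_0a^{4N\gamma}$. So outside the exceptional event, $S(U)$ and $\tau(\Sigma)$ differ by a factor of at most $K_0a^{4N\gamma+2}$. This proves (1) for large $s$. Enlarging $K$ covers all $s>0$.

From (1) we obtain

$$1-K\big(C/\tau(\Sigma)\big)^c\le\operatorname{rej}(C,\Sigma)\le K\big(\tau(\Sigma)/C\big)^c .$$

This gives (a) and (b), and with Lemma 1 it gives (c). ∎

## 6. Proof of Theorem 4

Contrasts with prescribed means, found by solving a linear system, are used by Lei and Bickel [LB] for exchangeable errors. Harris [H] uses time shifts to obtain conservative tests under stationarity. Comparing a statistic with an exchangeable copy is familiar from knockoffs [BC].

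Our construction uses a whole circle of pairs of contrasts, the two members of each pair having equal variance under every stationary law. Averaging over the circle makes every level $\alpha$ attainable.

### The test

Define

$$w_1=Fy_{(1)}-r,\qquad w_2=Fy_{(2)},\qquad w_3=Fy_{(3)}+r.$$

Their means are $\delta$, $0$ and $-\delta$. For a unit vector $\theta\in\mathbb R^q$ and an angle $\psi$, put

$$G_\pm=\tfrac12\theta'(w_1\pm w_3),\qquad G_0=\theta'w_2,$$

$$A_1=G_++G_-\cos\psi-G_0\sin\psi,\qquad A_2=G_0-G_+\sin\psi .$$

Let $\omega=\pi\alpha/2$ and $\epsilon=\sin\omega$. With $y$ fixed, take $\theta$ and $\psi$ independent and uniform on the sphere and the circle. Define

$$p_+(y)=\Pr\nolimits_{\theta,\psi}\big(|A_2|<\epsilon|A_1|\big),\qquad p_-(y)=\Pr\nolimits_{\theta,\psi}\big(|A_1|<\epsilon|A_2|\big).$$

The test rejects with probability

$$\varphi(y)=\alpha+(1-\alpha)\big(p_+(y)-p_-(y)\big).\tag{3}$$

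### The function $\varphi$ takes values in $[0,1]$

Clearly $\varphi\le1$. We show that $p_-\le\alpha$, which gives $\varphi\ge\alpha^2$.

Fix $y$ and $\theta$, and let $\dot A_1$ be the derivative of $A_1$ in $\psi$. Direct calculation gives
$$-A_2=A_1\sin\psi+\dot A_1\cos\psi .$$
So $A_2^2\le A_1^2+\dot A_1^2$, and $|A_1|<\epsilon|A_2|$ implies

$$|A_1|\cos\omega<|\dot A_1|\sin\omega.\tag{4}$$

If $G_-=G_0=0$, this is impossible. Otherwise $A_1$ is a positive multiple of $s+\cos\chi$, where $s$ is a constant and $\chi$ is a translate of $\psi$. Condition (4) is even in $\chi$. For $\chi\in[0,\pi]$ it reads

$$\cos(\chi+\omega)<-s\cos\omega<\cos(\chi-\omega).$$

By the intermediate value theorem, $\cos\chi'=-s\cos\omega$ for some $\chi'$ with $|\chi'-\chi|<\omega$. Since $\arccos\circ\cos$ is 1-Lipschitz, $|\chi-\arccos(-s\cos\omega)|<\omega$. So (4) holds for a proportion at most $2\omega/\pi=\alpha$ of all angles.

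### Part (a)

Fix $\theta$ and $\psi$ with $\cos\psi\ne0$. The variables $\theta'w_1,\theta'w_2,\theta'w_3$ have a Toeplitz covariance matrix. It is nonsingular, because $F'\theta\neq0$ by (F), and the three zero-padded shifts of a nonzero vector are linearly independent. So $(A_1,A_2)$ is a nondegenerate Gaussian pair.

The Toeplitz structure shows that $G_-$ is uncorrelated with $G_+$ and $G_0$, and that $\operatorname{Var}G_++\operatorname{Var}G_-=\operatorname{Var}G_0$. Hence

$$\operatorname{Var}A_1-\operatorname{Var}A_2=\cos^2\psi\,\big(\operatorname{Var}G_++\operatorname{Var}G_--\operatorname{Var}G_0\big)=0.$$

Let $V$ be the common variance and $\varrho$ the correlation. The mean of $(A_1,A_2)$ is $(\mu,0)$, where $\mu=\theta'\delta\cos\psi$. Its density is

$$c\,f_0(a_1,a_2)\,e^{\lambda(a_1-\varrho a_2)},\qquad \lambda=\frac{\mu}{V(1-\varrho^2)},\qquad c>0,$$

where the centered density $f_0$ is invariant under swapping the coordinates and under $a\mapsto-a$. Using both symmetries,

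$$\Pr(|A_2|<\epsilon|A_1|)-\Pr(|A_1|<\epsilon|A_2|)=c\int_{|a_2|<\epsilon|a_1|}f_0\,\big[\cosh\lambda(a_1-\varrho a_2)-\cosh\lambda(a_2-\varrho a_1)\big].$$

On the domain of integration,
$$(a_1-\varrho a_2)^2-(a_2-\varrho a_1)^2=(1-\varrho^2)(a_1^2-a_2^2)>0.$$
So the difference of probabilities is zero if $\mu=0$ and strictly positive otherwise. If $\delta\neq0$, then $\mu\ne0$ for almost all $(\theta,\psi)$. Averaging over $(\theta,\psi)$ proves (a).

### Part (b)

Let $v^2$ be the largest eigenvalue of $\operatorname{Cov}w_2$. Then $V=\operatorname{Var}A_2\le4v^2$.

If $|A_2|\ge\epsilon|A_1|$, then $|\mu|\le|A_1-\mu|+|A_2|/\epsilon$. The right side has expectation at most $4v/\epsilon$. Also $p_-\le1-p_+$, so $1-\varphi\le2(1-p_+)$. Markov's inequality and rotational invariance of $\theta$ give

$$1-E\varphi\le2\,E_{\theta,\psi}\min\Big\{1,\ \frac{4v}{\epsilon\,\|\delta\|\,|\theta_1\cos\psi|}\Big\}.$$

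By dominated convergence, this bound tends to zero as $\|\delta\|/v\to\infty$.

For every $\Sigma\in\mathfrak T$ we have $v\le\sigma\sqrt n\,\|F\|$. Since $F\tilde e_\pm=0$, we also have $v/\sigma\to0$ as $\Sigma\to e_\pm e_\pm'$. This proves (b).

### Part (c)

Since $n\ge2k+2$, there are nonzero vectors $h_1,h_2\perp\operatorname{span}X$ that are, respectively, symmetric and antisymmetric under time reversal. Every $\Sigma\in\mathfrak T$ commutes with time reversal. So $h_1'Y$ and $h_2'Y$ are independent centered normal variables at every parameter.

For $J\ge1$, let $\upsilon(y)$ be the fractional part of $J\log|h_1'y/h_2'y|$, defined arbitrarily on the null set where this is undefined. Consider the rejection region $\{\upsilon<\varphi\}$. We claim that, at every parameter,

$$\big|\Pr(\upsilon<\varphi)-E\varphi\big|\le3/J.\tag{5}$$

Along any line in $\mathbb R^n$, the indicator that a quadratic polynomial is positive has total variation at most 2. Hence $\varphi$ has total variation at most 4 along any line.

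Let $\xi$ be $h_1'Y$ divided by its standard deviation. Write $Y=\xi u+Y^\circ$, where $u=\operatorname{Cov}(Y,\xi)$. Then $Y^\circ$ is independent of $\xi$, and $h_2'u=0$.

Condition on $Y^\circ$ and on the sign of $\xi$, and put $x=\log|\xi|$. Then:

- $x$ has density $f(x)=\sqrt{2/\pi}\,\exp(x-e^{2x}/2)$, which is unimodal with maximum below $1/2$;
- $\upsilon$ is the fractional part of $Jx$ plus a constant;
- $\varphi$, as a function of $x$, has total variation at most 4.

Split the line into intervals $I$ of length $1/J$, on each of which $\upsilon$ runs linearly through $[0,1)$. Both $\int_I\mathbf 1\{\upsilon<\varphi\}f$ and $\int_I\varphi f$ lie between $J^{-1}\inf_I\varphi\,\inf_If$ and $J^{-1}\sup_I\varphi\,\sup_If$. They therefore differ by at most
$$J^{-1}\big(\operatorname{osc}_If+\tfrac12\operatorname{osc}_I\varphi\big).$$
The total variation of $f$ is below 1, so summing over $I$ gives (5).

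The conditional density of $\upsilon$ has the form $J^{-1}\sum_{j\in\mathbb Z}f(x_0+j/J)$. By unimodality this is at most $1+\max f/J\le2$. So for $0<t<1$,

$$\Pr(\upsilon\ge\varphi)\le\Pr(\upsilon\ge1-t)+\Pr(\varphi<1-t)\le2t+(1-E\varphi)/t.$$

Hence the nonrandomized test inherits (b). To obtain (c), construct $\varphi$ at level $\alpha-\eta/2$, take $J\ge6/\eta$, and apply (a) and (5).

### Part (d)

Condition (F) holds whenever $(X_{(1)},X_{(2)},X_{(3)},\tilde e_+,\tilde e_-)$ has full column rank. Its Gram determinant is a polynomial in $X$, so it suffices to find one design for which it is nonzero.

Let column $i$ of $X$ be the standard basis vector with index $3i$. The columns of the three blocks $X_{(j)}$ are then the first $3k$ standard basis vectors of $\mathbb R^{n-2}$. The vectors $\tilde e_\pm$ are linearly independent on coordinates $3k+1$ and $3k+2$, which exist because $n\ge3k+4$. So the matrix has full column rank.

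If $X=(e_+,\tilde X)$ and the first column of $R$ is zero, the equations for the intercept follow from $F\tilde e_+=0$. Apply the same argument to the $k-1$ columns of $\tilde X$. ∎

## References

[AM] D. W. K. Andrews and J. C. Monahan. An improved heteroskedasticity and autocorrelation consistent covariance matrix estimator. *Econometrica* 60 (1992), 953–966.

[BC] R. F. Barber and E. J. Candès. Controlling the false discovery rate via knockoffs. *Ann. Statist.* 43 (2015), 2055–2085.

[BU] S. Barthelmé and K. Usevich. Spectral properties of kernel matrices in the flat limit. arXiv:1910.14067.

[CW] A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8 (2001), 233–248.

[H] K. D. Harris. A shift test for independence in generic time series. arXiv:2012.06862.

[LB] L. Lei and P. J. Bickel. An assumption-free exact test for fixed-design linear models with exchangeable errors. arXiv:1907.06133.

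[NW] W. K. Newey and K. D. West. Automatic lag selection in covariance matrix estimation. *Rev. Econ. Stud.* 61 (1994), 631–653.

[P] D. Preinerstorfer. Finite sample properties of tests based on prewhitened nonparametric covariance estimators. *Electron. J. Statist.* 11 (2017), 2097–2167. arXiv:1409.1419. Numbering follows the May 2015 version.

[PP16] D. Preinerstorfer and B. M. Pötscher. On size and power of heteroskedasticity and autocorrelation robust tests. *Econometric Theory* 32 (2016), 261–358.

[PP18] B. M. Pötscher and D. Preinerstorfer. Controlling the size of autocorrelation robust tests. *J. Econometrics* 207 (2018), 406–431.

[PP19] B. M. Pötscher and D. Preinerstorfer. Further results on size and power of heteroskedasticity and autocorrelation robust tests, with an application to trend testing. *Electron. J. Statist.* 13 (2019), 3893–3942.

[PP26] B. M. Pötscher and D. Preinerstorfer. A necessary and sufficient condition for size controllability of heteroskedasticity robust test statistics. arXiv:2412.17470, version of June 2026.
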